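\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\AM}{{\mathbb A}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
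\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Cartan bundle and higher order jets]{The Cartan bundle and higher order jets\\ in CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order up to which the Cartan (or tractor) bundle of a Levi non-degenerate CR manifold of dimension $2n+1$ lifts naturally and linearly to jets of $1$-densities. It is $n+1$ for CR-holomorphic jets. For arbitrary jets it is $n+2$ if $n\geq 2$, and there is no bound if $n=1$. The case of $2$-jets is Herzlich's construction of the Cartan connection.
\end{abstract}

\maketitle

\section{Introduction.}

This paper determines how far the description of the CR Cartan connection by jets of densities can be prolonged.

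On a strictly pseudoconvex CR manifold of dimension $2n+1$, Herzlich \cite{He} defined the Cartan bundle $\TM$ as the bundle of CR-holomorphic $1$-jets of the line bundle $L$ of $1$-densities. His main theorem gives a natural linear map
$$\TM\longrightarrow J^1\TM\cap J^2L .$$
Among the holomorphic $2$-jets above a $1$-jet with non-zero value, it selects the one whose Fefferman metric has, at the given point, \emph{maximally constant} Ricci curvature and constant scalar curvature. This map is the Cartan connection. \v Cap and Gover \cite{CG} later related this connection, in every signature, to the conformal tractor connection of the Fefferman space, and Matsumoto \cite{Ma} computed it without assuming integrability. These works concern the connection itself, hence $2$-jets. When it is flat, its parallel sections prolong Herzlich's map to all orders. When it is not, the general theory describes only \emph{semi-holonomic} jets in terms of the Cartan bundle \cite{ES,SS}, and does not say whether the map can be prolonged to genuine jets.

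We answer this question in every dimension and signature (Theorem~\ref{th:main}). A natural linear lift of $\TM$ to CR-holomorphic $k$-jets exists if and only if $k\leq n+1$. A natural linear lift to arbitrary $k$-jets exists if and only if $k\leq n+2$ or $n=1$. Our holomorphic lift is moreover of infinite order along the Segre variety of the point, and its image is given by linear equations which prolong Herzlich's conditions on the Fefferman metric. To our knowledge, these optimal orders were not known.

The holomorphic lift is a rather direct combination of two classical tools, Fefferman's ambient metric \cite{F1} and Bochner's normal coordinates \cite{Bo}. The ambient metric and its ambiguity are central in the invariant theory of the Bergman kernel \cite{F2,Hi}, and its link with tractors is due to \v Cap \cite{Ca}; see also \cite{GG}. The main work lies in the other statements. For non-existence we linearize at the flat model, a method used by Graham \cite{Gr} in conformal geometry. In dimension $3$ we use semi-holonomic Verma modules, after Eastwood and Slov\'ak \cite{ES}, and an algebraic form of the curved Casimir operator of \v Cap and Sou\v cek \cite{CSo}.

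\section{CR geometry and jets of densities}

Let $M$ be a smooth manifold of dimension $2n+1\geq3$, with a contact distribution $H$ and a formally integrable complex structure on $H$. The Levi form is non-degenerate, of any signature. We write
$$N=n+2$$
throughout. Let $K$ be the canonical bundle and $L$ an $N$-th root of $K^*$, with its operator $\bar\partial_b$. Such a root exists locally, and all our statements are local. The Cartan bundle $\TM\subset J^1L$ is defined by $\bar\partial_b\ell=0$. More generally, $\TM_k=J^{k-1}\TM\cap J^kL$ is the bundle of $k$-jets of sections $\ell$ for which the $(k-1)$-jet of $\bar\partial_b\ell$ vanishes.

\begin{defi}\label{def:natural}
A \emph{lift of order $k$} is a complex linear bundle map $\TM\to J^kL$ whose projection to $J^1L$ is the inclusion. It is \emph{holomorphic} if its values lie in $\TM_k$. A \emph{natural lift} assigns a lift to each pair $(M,L)$ of a fixed dimension and signature. It must commute with local isomorphisms of pairs, and its value at a point must be, in local coordinates, a smooth function of a finite jet of the CR structure at that point.
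\end{defi}

This includes every lift given by a universal polynomial formula in the Tanaka--Webster curvature, torsion and their derivatives, provided the result is independent of the contact form.

We may thus work with Taylor series at a point $x$. The formal Frobenius theorem gives formal CR functions $\zeta=(z^1,\dots,z^n,w)$, vanishing at $x$, such that $(z,w,\bar z)$ are formal coordinates and $H^{0,1}$ is spanned by the derivatives in $\bar z$. They embed $M$ formally as a real hypersurface $\{u(\zeta,\bar\zeta)=0\}$ in $\CM^{n+1}$. The closed form $d\zeta=dz^1\wedge\dots\wedge dz^n\wedge dw$ gives a holomorphic frame $t=(d\zeta)^{-1/N}$ of $L$. In this frame,
$$(\TM_\infty)_x=\CM[[\zeta]],\qquad (\TM_k)_x=\CM[[\zeta]]/\fm^{k+1},$$
where $\fm$ is the maximal ideal.

The formal leaf of $H^{1,0}$ through $x$ is the \emph{Segre variety} $\{\bar\zeta=0,\ u(\zeta,0)=0\}$. A function on $M$ vanishes along it exactly when it vanishes at $x$ together with all its iterated derivatives along sections of $H^{1,0}$.

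\begin{defi}
The \emph{Segre ideal} $\fs\subset\fm$ is the ideal of formal CR functions vanishing along the Segre variety. It is generated by $u(\zeta,0)$.
\end{defi}

\section{Normal coordinates for the ambient metric}

This section constructs two natural lifts. View $t$ as a fibre coordinate on $L^*$, and set $Z=(t,t\zeta)\in\CM^N$ and $X=(1,0,\dots,0)$. A function has \emph{bidegree} $(d,d')$ if it is homogeneous of degree $d$ in $Z$ and $d'$ in $\bar Z$. Sections of $L$ are functions of bidegree $(1,0)$, and $\TM_x$ is identified with the linear forms in $Z$. The form $t^Nd\zeta$ is tautological and its differential is $N\,dZ^0\wedge\dots\wedge dZ^{n+1}$. Hence changes of the coordinates $Z$ are holomorphic, homogeneous, and of Jacobian one.

By Fefferman's theorem \cite{F1} (see also \cite[\S1.1]{HMM}), there is a real defining function $\rho$ of bidegree $(1,1)$ such that
\begin{equation}\label{eq:MA}
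|\det(\rho_{A\bar B})|=1+O(\rho^{N}),
\end{equation}
and it is unique up to sign and modulo $O(\rho^{N+1})$. The proof is a formal recursion which is independent of the signature: for $j\geq1$, replacing $\rho$ by $\rho+\phi\rho^{j+1}$ multiplies the determinant by $1+(j+1)(N-j)\phi\rho^j+O(\rho^{j+1})$. The sign of $\rho$ plays no role below.

Let $h_{A\bar B}=\rho_{A\bar B}(X,\bar X)$. Bochner's coordinates at $X$ are
$$W^A=h^{A\bar B}\rho_{\bar B}(Z,\bar X),$$
with summation on repeated indices. They are holomorphic, homogeneous of degree one, and have the same $1$-jets as the $Z^A$. Their span $\cL_\rho\subset(\TM_\infty)_x$ depends only on $\rho$ and $x$. We define $r_\rho:\TM_x\to\cL_\rho$ as the inverse of the $1$-jet map, so that $r_\rho(Z^A)=W^A$. In the coordinates $W$,
\begin{equation}\label{eq:bochner}
\rho_{\bar B}(W,\bar X)=h_{A\bar B}W^A,\qquad
\omega:=\rho(W,\bar X)=h_{A\bar B}W^A\bar X^B .
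\end{equation}
The function $\omega/t$ generates $\fs$.

\begin{prop}\label{prop:r}
The map $r:\TM\to\TM_\infty/\fs^{n+2}\TM_\infty$ induced by $r_\rho$ does not depend on $\rho$. For $k\leq n+1$, its truncation $r_k$ is a natural holomorphic lift of order $k$.
\end{prop}

\begin{proof}
Let $\hat\rho=\rho+\phi\rho^{N+1}$, with $\phi$ real of bidegree $(-N,-N)$. Starting from the coordinates $W$, we get from \eqref{eq:bochner}
\begin{equation}\label{eq:change}
\hat W^A=W^A+(N+1)\,\phi\,\omega^NW^A+\omega^{N+1}h^{A\bar B}\phi_{\bar B},
\end{equation}
where $\phi$ and $\phi_{\bar B}$ are evaluated at $(W,\bar X)$. So $\hat W\equiv W$ modulo $\fs^N$, and $\fs^N\subset\fm^{k+1}$ for $k\leq n+1$. Each Taylor coefficient is obtained from a finite jet of the structure by finitely many smooth operations, which gives naturality.
\end{proof}

One more order can be gained by giving up holomorphicity. We introduce a second map whose ambiguity cancels the leading term of \eqref{eq:change}. Let
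$$r'_\rho(Z^A)=h^{A\bar B}\,\frac{\partial\rho}{\partial\bar W^B}\Big|_{\rho=0}.$$
This has bidegree $(1,0)$, and $r'_\rho:\TM_x\to J_x^\infty L$ depends only on $\rho$ and $x$.

\begin{prop}\label{prop:extra}
Let $\lambda_n=\bigl(1-(-1)^n(n+1)\bigr)^{-1}$. The $(n+2)$-jet of $(1-\lambda_n)\,r_\rho+\lambda_n r'_\rho$ does not depend on $\rho$. It is a natural lift of order $n+2$, whose $2$-jet is $r_2$.
\end{prop}

\begin{proof}
Write $O(j)$ for terms vanishing to order $j$ at $X$. By \eqref{eq:bochner} and its conjugate, $\rho=h_{A\bar B}W^A\bar W^B+O(4)$. Hence $r'_\rho$ and $r_\rho$ have the same $2$-jet.

Keep the notation of \eqref{eq:change}, and put $c=(N+1)\phi(X,\bar X)$. Then
$$r_{\hat\rho}(Z^A)-r_\rho(Z^A)=c\,\omega^NX^A+O(N+1).$$
Let $p_B=\partial\rho/\partial W^B$ and $\hat p_B=\partial\hat\rho/\partial\hat W^B$. Along $\rho=0$ we have $d\hat\rho=d\rho$, so $p_B=\hat p_A\,\partial\hat W^A/\partial W^B$. Modulo $O(N+1)$, this reads
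$$p_B-\hat p_B=(N+1)\Bigl(\partial_B(\phi\,\omega^N)\,\hat p_AW^A+\phi\,\omega^N\hat p_B
+\omega^N\omega_B\,\hat p_Ah^{A\bar C}\phi_{\bar C}\Bigr).$$
Since $\hat p_A\hat W^A=\hat\rho=0$, the first term is $O(2N-1)$ and may be dropped. At $X$ we have $\hat p_B=\omega_B=h_{B\bar C}\bar X^C$, and hence $\hat p_Ah^{A\bar C}\phi_{\bar C}=-N\phi$ by homogeneity. Therefore $\hat p_B-p_B=(N-1)\,c\,\omega^N\omega_B+O(N+1)$. After conjugation,
$$r'_{\hat\rho}(Z^A)-r'_\rho(Z^A)=(n+1)\,c\,\bar\omega^NX^A+O(N+1).$$
Finally $\rho=\omega+\bar\omega+O(2)$, so $\bar\omega^N=(-1)^n\omega^N+O(N+1)$ along $\rho=0$. The two variations cancel because $1-\lambda_n+(-1)^n(n+1)\lambda_n=0$.
\end{proof}

\section{Higher order geometry and the Fefferman metric}

We now describe the image of $r$ and compare it with \cite{He}. Let $\nabla$ be the Levi-Civita connection of the pseudo-K\"ahler metric $\tilde g=\Re(\rho_{A\bar B}\,dZ^A\otimes d\bar Z^B)$. For a formal holomorphic section $\ell$ of $L$, put
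$$\cE(\ell)=\nabla d\ell .$$
This is a symmetric tensor of type $(2,0)$, linear in $\ell$.

\begin{prop}\label{prop:image}
For $2\leq k\leq n+1$, the $k$-jet of $\ell$ lies in $r_k(\TM_x)$ if and only if $\cE(\ell)(Z,\bar X)\equiv0$ modulo $\fm^{k-1}$. For $3\leq j\leq n+2$, the section $\ell$ lies in $r(\TM_x)$ modulo $\fs^j$ if and only if $\cE(\ell)(Z,\bar X)\equiv0$ modulo $\fs^{j-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:bochner}, the Christoffel symbols $\rho^{C\bar D}\rho_{AB\bar D}$ in the coordinates $W$ vanish for $\bar W=\bar X$. So $\cE(\ell)(W,\bar X)$ is the ordinary Hessian of $\ell$, and the first statement follows.

For the second, take a basis $(W',\omega)$ of $\cL_\rho$ and write $\ell=\sum\omega^i\ell_i(W')$, with $\ell_i$ homogeneous of degree $1-i$. The Hessian is divisible by $\omega^{j-2}$ exactly when $\ell_0$ is linear, $\ell_1$ is constant, and $\ell_i=0$ for $2\leq i<j$.
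\end{proof}

These equations make sense whether or not $\ell(x)$ vanishes. Suppose now that $\ell(x)\neq0$, and write $\ell=\sigma e^{i\varphi}$ with $\sigma>0$. Let $g$ be the metric induced by $\tilde g$ on the circle bundle $C=\{\rho=0,\ \sigma=1\}$. Up to a constant factor, it is the Fefferman metric of the contact form $\theta$ normalized by $\ell$ \cite{F1,Fa,Lee}. Consider the tensor
$$\cD=\Ric_g-\frac{\Scal_g}{2n+1}\,g-2n\,d\varphi^2,$$
which does not depend on that factor.

Let $\bX$ be the real Euler field, $\nu=\operatorname{grad}\sigma$, and $\xi=J\nu$. Along $C$, the Cauchy--Riemann equations give $\xi=\operatorname{grad}\varphi$. This field is orthogonal to $\nu$ and to $\bX=\frac12\operatorname{grad}\rho$, hence tangent to $C$. Its projection to $M$ is transverse to $H$, because $\tilde g(J\bX,\xi)=1$.

\begin{lem}\label{lem:ricci}
On $C$ we have $\cD=2n\Re(\cE(\ell)/\ell)$ and
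$$d\Scal_g=-4n(2n+1)\Im\bigl(\cE(\ell)(\xi,\cdot)/\ell\bigr).$$
\end{lem}

\begin{proof}
We use the standard ambient computation of the Schouten tensor; compare \cite{FG}. Homogeneity gives $\nabla\bX=\mathrm{Id}$, so $\bX$ annihilates the curvature of $\tilde g$, as well as $\cE=\cE(\ell)$. By \eqref{eq:MA}, the Ricci tensor of $\tilde g$ vanishes along $C$.

Let $\kappa=\tilde g(\nu,\nu)$. The normal bundle of $C$ has the null frame $\bX$, $\nu-\frac\kappa2\bX$, with scalar product $1$. The covariant derivatives of these two fields induce on $TC$ the forms $g$ and $b=\nabla d\sigma-\frac\kappa2g$. The traced Gauss equation is therefore $\Ric_g=2n\,b+(\tr b)\,g$.

Differentiating $\ell=\sigma e^{i\varphi}$ twice gives $\nabla d\sigma=\Re(\cE/\ell)+d\varphi^2$ at the points of $C$. Both terms annihilate $\bX$, so their traces on $TC$ equal their ambient traces, which are $0$ and $\kappa$. Thus $\tr b=-n\kappa$ and
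$$\Ric_g=2n\bigl(\Re(\cE/\ell)+d\varphi^2-\kappa g\bigr),\qquad \Scal_g=-2n(2n+1)\kappa .$$
This proves the first formula. Since $d\varphi(\nu)=0$ and $\nu=-J\xi$, we also have $d\kappa=2\nabla d\sigma(\nu,\cdot)=2\Im(\cE(\xi,\cdot)/\ell)$, which proves the second.
\end{proof}

\begin{cor}\label{cor:herzlich}
Suppose $\ell(x)\neq0$. The $2$-jet of $\ell$ lies in $r_2(\TM_x)$ if and only if $\cD$ and $d\Scal_g$ vanish at $x$. The section $\ell$ lies in $r(\TM_x)$ modulo $\fs^3$ if and only if
\begin{equation}\label{eq:three}
\cD(U,U'),\qquad \cD(U,\xi),\qquad \cD(\xi,\xi)-\frac{i}{2(2n+1)}\,\xi\cdot\Scal_g
\end{equation}
vanish along the Segre variety, for all sections $U,U'$ of $H^{1,0}$. In the strictly pseudoconvex case, $r_2$ is Herzlich's map.
\end{cor}

\begin{proof}
The tensor $\cE/\ell$ has type $(2,0)$ and annihilates $\bX$ and $J\bX$. Along $C$ it is thus determined by its values on the pairs $(U,U')$, $(U,\xi)$, $(\xi,\xi)$. By Lemma~\ref{lem:ricci}, these are the functions \eqref{eq:three} divided by $n$, $n$, $2n$. The two equivalences now follow from Proposition~\ref{prop:image}.

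For the last claim we use Lee's formulas \cite{Lee}, as written in \cite[\S4]{He}. There $g=\eta\odot\theta+\frac12\gamma$, where $\gamma$ is the Levi metric and $\eta$ is the real connection form of the Weyl structure. One has $\Scal_g=\frac{2(2n+1)}{n+1}R$ and
$$\Ric_g=\frac{R}{n+1}\,g+2n\,\eta^2-2nS\,\theta^2+n\,(\mathcal P+\mathcal A^J+\mathcal T^J\odot\theta).$$
Here $R$, $\mathcal P$, $\mathcal A$ are the Tanaka--Webster scalar curvature, Schouten tensor and torsion, and $\mathcal T$, $S$ are the $1$-form and the function derived from them in \cite{He}.

As $\ell$ is holomorphic of unit norm, it is parallel along $H$. Hence $\pm d\varphi=\eta-c\,\theta$ for some function $c$. By Lemma~\ref{lem:ricci}, $\cD$ annihilates the fibre direction, which forces $c=R/(2n(n+1))$. Then
$$\cD=n\,(\mathcal P-c\gamma+\mathcal A^J+\mathcal T^J\odot\theta)-2n\,(S+c^2)\,\theta^2 .$$
So $\cD=0$ means $\mathcal P=c\gamma$, $\mathcal A=0$, $\mathcal T=0$ and $S=-c^2$. This is the definition of maximally constant Ricci curvature in \cite[\S5]{He}. The two linear maps agree on jets with non-zero value, hence everywhere.
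\end{proof}

\section{The optimal orders}

We can now state the main result. It shows in particular that the orders reached in Section 3 are the best possible, with one exception in dimension~$3$.

\begin{theo}\label{th:main}
Fix $n\geq1$, a non-degenerate signature, and $k\geq2$.
\begin{enumerate}
\item[(i)] A natural holomorphic lift $\TM\to J^{k-1}\TM\cap J^kL$ exists if and only if $k\leq n+1$.
\item[(ii)] If $n\geq2$, a natural lift $\TM\to J^kL$ exists if and only if $k\leq n+2$.
\item[(iii)] If $n=1$, there is a map $\TM\to J^\infty L$ all of whose truncations are natural lifts.
\end{enumerate}
Whenever a lift exists, it can be chosen with $2$-jet $r_2$, which is Herzlich's map in the strictly pseudoconvex case.
\end{theo}

\begin{rem}
By (i), the exponent of $\fs$ in Proposition~\ref{prop:r} is optimal as well. That proposition goes beyond $2$-jets even for $n=1$. By Corollary~\ref{cor:herzlich}, it solves Herzlich's equations, in the complex form \eqref{eq:three}, along the whole formal Segre variety.
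\end{rem}

\begin{rem}
Integrability cannot be dropped in (i). If a holomorphic $2$-jet has $\ell(x)=0$, then $d\ell$ annihilates $[H^{0,1},H^{0,1}]$ at $x$. Its $1$-jet may be any covector annihilating $H^{0,1}$, so a holomorphic lift of order $2$ already forces $H^{0,1}$ to be involutive.
\end{rem}

Existence in (i) and (ii) is given by Propositions~\ref{prop:r} and~\ref{prop:extra}, and (iii) is proved in the next section. Here we prove non-existence, by studying the first variation of a lift at the quadric.

\smallskip

Write $|z|^2=z^\alpha\bar z_\alpha$, where $\bar z_\alpha=\pm\overline{z^\alpha}$ according to the signature. Let $\rho_0=w+\bar w+|z|^2$ and $M_0=\{\rho_0=0\}$. We now denote the homogeneous coordinates by $(t,z,w)$, and identify functions of a given bidegree with their restrictions to $t=1$. Defining functions have bidegree $(1,1)$, so $\rho_0$ is the Hermitian form $w\bar t+t\bar w+|z|^2$.

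Let $P\subset SU(\rho_0)$ be the stabilizer of the line $\CM X$, and $\fp$ its complexified Lie algebra. The group $P$ contains the dilations, for which $z,\bar z$ have \emph{weight} $1$ and $w,\bar w$ have weight $2$. Up to scalar matrices, it also contains the pseudo-unitary group of $|z|^2$, whose complexified Lie algebra is $\mathfrak{gl}_n$. Finally, $\fp$ contains the vector fields
$$Y_\alpha=w\partial_{z^\alpha}-\bar z_\alpha\partial_{\bar t},\qquad
\bar Y^\alpha=\bar w\partial_{\bar z_\alpha}-z^\alpha\partial_t,\qquad
Y_0=w\partial_t-\bar w\partial_{\bar t}.$$
In bidegree $(d,d')$ and at $t=1$, one has $\partial_t=d-E$ and $\partial_{\bar t}=d'-\bar E$, where $E=z^\alpha\partial_{z^\alpha}+w\partial_w$.

Let $\cF=\CM[z,\bar z,w,\bar w]/(\rho_0)=\CM[z,\bar z,w]$. Let $\fn$ be the ideal of the origin in $\cF$, and $\cV\subset\cF$ the span of the elements of weight at least $4$, taken in bidegree $(1,1)$. For any hypersurface through the origin, the fibre of $\TM$ at the origin is identified with $\AM=\operatorname{span}(1,z^\alpha,w)$.

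\begin{lem}\label{lem:B}
On $M_0$, a natural lift of order $k$ sends each $a\in\AM$ to its own $k$-jet. Its first variation defines a linear map $B:\cV\to\Hom(\AM,\cF/\fn^{k+1})$ with the following properties.
\begin{enumerate}
\item[(a)] $B(Yf)=Y\circ B(f)-B(f)\circ Y$ for $Y\in\fp$, where $Y$ acts in bidegree $(1,0)$ on the right-hand side.
\item[(b)] For $\Xi=w^{N+1}\partial_w$ and for $\Xi=w^Nz^\alpha\partial_{z^\alpha}$,
$$B(\Xi\rho_0)\,a=\Xi a-\tfrac1N(\div\Xi)\,a,\qquad B(\overline{\Xi\rho_0})=0 .$$
\item[(c)] If the lift is holomorphic, each $B(f)a$ is a polynomial in $z,w$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M_0$, the difference between the lift and $a\mapsto j^ka$ is a $P$-equivariant map $\delta:\AM\to\fn^2/\fn^{k+1}$. It preserves weights, so $\delta1=\delta z^\alpha=0$. Then $\delta w=\delta Y_1z^1=Y_1\delta z^1=0$.

For a real-valued analytic $f$ of weight at least $4$, let $M_\epsilon=\{\rho_0+\epsilon f=0\}$. Define $B(f)a$ as the derivative at $\epsilon=0$ of the lift of $a$ on $M_\epsilon$ minus $j^k(a|_{M_\epsilon})$. This difference vanishes at $\epsilon=0$, so its derivative does not depend on how the jet spaces of the $M_\epsilon$ are identified. By Definition~\ref{def:natural}, $B(f)$ is real linear in a finite jet of $f$, and it vanishes on multiples of $\rho_0$. We extend it complex linearly. Property (c) is clear. Naturality gives $B(p^*f)\,p^*a=p^*(B(f)a)$ for $p\in P$, which implies (a).

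Let $\Phi_\epsilon$ be the flow of $c\,\Xi$, with $c\in\CM$. The hypersurfaces $\Phi_\epsilon^{-1}(M_0)$ have first variation $f=c\,\Xi\rho_0+\bar c\,\overline{\Xi\rho_0}$. The section $\Phi_\epsilon^*a=(a\circ\Phi_\epsilon)(\det\Phi_\epsilon')^{-1/N}$ has the same $1$-jet as $a$, so by naturality its $k$-jet is the lift of $a$. Hence $B(f)a=c\,(\Xi a-\frac1N(\div\Xi)a)$. Taking $c=1$ and $c=i$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Lifts can be truncated, so it suffices to exclude $k=n+2$. We compute in $\cV$, using $|z|^2=-w-\bar w$:
\begin{align*}
\bar Y^\beta(\bar z_\alpha\bar z_\beta w^{n+1})&=\bar z_\alpha w^{n+1}\bar w-n\,\bar z_\alpha w^{n+2},\\
\bar Y^\alpha(\bar z_\alpha w^{n+1}\bar w)&=-n\,w^{n+2}\bar w,\\
\bar Y^\alpha(\bar z_\alpha w^{n+2})&=-w^{n+2}\bar w-(n+1)\,w^{n+3}.
\end{align*}
The mixed terms cancel, and we obtain
\begin{equation}\label{eq:key}
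\bar Y^\alpha\bar Y^\beta(\bar z_\alpha\bar z_\beta w^{n+1})=n(n+1)\,w^{n+3}.
\end{equation}
The rotation $z\mapsto e^{is}z$ multiplies $f=\bar z_\alpha\bar z_\beta w^{n+1}$ by $e^{-2is}$. By (a), it multiplies $B(f)1$, $B(f)z^\gamma$ and $B(f)w$ by negative powers of $e^{is}$. By (c), these therefore vanish. Then (a) and \eqref{eq:key} give $B(w^{n+3})=0$. But (b) gives $B(w^{n+3})1=-\frac{n+3}{n+2}\,w^{n+2}$, which is a non-zero $(n+2)$-jet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $n\geq2$, and suppose there is a natural lift of order $k=N+1$. We shall show that $B$ is a multiple of an explicit map $B_0$ on the deformations generated by the Chern--Moser tensor, and that no multiple is compatible with (b).

Let $\Delta=\partial_t\partial_{\bar w}+\partial_w\partial_{\bar t}+\partial_{z^\alpha}\partial_{\bar z_\alpha}$, and set
$$B_0(f)\,a=\Bigl(\Delta(af)-\frac{N+1}{N}\,a\,\Delta f\Bigr)\Big|_{\rho_0=0}.$$
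If $F$ has bidegree $(d,d')$, then $\Delta(\rho_0F)=(N+d+d')F$ along $\rho_0=0$. So $B_0$ is well defined on $\cV$. It satisfies (a), since $\Delta$ is invariant. Extend $\Xi$ to a homogeneous vector field with $\Xi t=0$. Then $\Delta(\Xi\rho_0)=\div\Xi$ and $\Delta(a\,\Xi\rho_0)=\Xi a+a\div\Xi$. Hence, for the two fields in (b),
\begin{equation}\label{eq:BB0}
B_0(\Xi\rho_0)=B(\Xi\rho_0).
\end{equation}

Let $\cH^{i,j}$ be the space of harmonic polynomials of degree $i$ in $z$ and $j$ in $\bar z$. It is an irreducible $\mathfrak{gl}_n$-module of highest weight $(i,0,\dots,0,-j)$, and $\cF$ is the direct sum of the spaces $|z|^{2l}w^m\cH^{i,j}$. Let $\cV_0\subset\cV$ be the $\fp$-submodule generated by $\cH^{2,2}$.

\smallskip
\noindent\emph{Step 1: $B=\lambda B_0$ on $\cV_0$, for some $\lambda\in\CM$.}
For $\chi\in\cH^{2,2}$, the map $B(\chi)$ raises weights by $2$. The module $\cH^{2,2}$ does not occur in weight $2$, and it occurs once in weight $4$. By Pieri's rule, the only constituent of $\cH^{2,2}\otimes\cH^{1,0}$ occurring in weight $3$ is $\cH^{2,1}$, with multiplicity one on both sides. Schur's lemma gives constants $\lambda,\mu$ such that
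$$B(\chi)1=0,\qquad B(\chi)z^\alpha=\lambda\,\partial_{\bar z_\alpha}\chi,\qquad B(\chi)w=(\mu-\lambda)\chi .$$
The corresponding values of $B_0(\chi)$ are $0$, $\partial_{\bar z_\alpha}\chi$ and $-\chi$. So $B_1=B-\lambda B_0$ satisfies $B_1(\chi)1=B_1(\chi)z^\alpha=0$ and $B_1(\chi)w=\mu\chi$.

For $f\in\cV$, take the component of $B_1(f)z^\alpha$ in $w^2\cH^{0,2}$. This makes sense since $k\geq4$, and it defines a $\mathfrak{gl}_n$-equivariant map $\cV\to\cH^{0,1}\otimes\cH^{0,2}$. The target is the sum of $\cH^{0,3}$ and of a module of highest weight $(0,\dots,0,-1,-2)$, which does not occur in $\cV$. So this component equals $w^2\partial_{\bar z_\alpha}\Gamma$, for a cubic $\Gamma(\bar z)$ depending on $f$.

Take $\chi=(z^1)^2\bar z_2^2$ and $f=Y_1^3\chi$. In bidegree $(1,0)$ we have $Y_1z^\alpha=\delta^\alpha_1w$ and $Y_1w=0$, so (a) gives $B_1(f)z^\alpha=-3\mu\,\delta_1^\alpha\,Y_1^2\chi$. Thus $\partial_{\bar z_1}\Gamma=-6\mu\,\bar z_2^2$ and $\partial_{\bar z_2}\Gamma=0$, which forces $\mu=0$. Hence $B_1$ vanishes on $\cH^{2,2}$, and by (a) on $\cV_0$.

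\smallskip
\noindent\emph{Step 2: $w^{N+1}+f_0\in\cV_0$, for some $f_0$ in the span of $\bar w^{N+1}$ and $|z|^2\bar w^N$.}
Let $\cN\subset\cV$ be spanned by the monomials in $z,w,\bar z,\bar w$ of degree at most one in $(z,w)$. It is a $\fp$-submodule, since the corresponding functions of bidegree $(1,1)$ are linear in $(t,z,w)$.

With $\chi$ as above, now in bidegree $(1,1)$, one finds $Y_1^2\chi=2\bar z_2^2\,(w+z^1\bar z_1)^2$. Its $\cH^{0,2}$-isotypic component lies in $\cV_0$. Applying $\partial_{z^\alpha}\partial_{\bar z_\alpha}$ once to $z^1\bar z_1\bar z_2^2$ and twice to $(z^1\bar z_1)^2\bar z_2^2$ shows that this component is
$$2\bar z_2^2\Bigl(w^2+\frac{2w|z|^2}{n+2}+\frac{2|z|^4}{(n+2)(n+3)}\Bigr)\equiv\frac{2(n+1)}{n+3}\,\bar z_2^2w^2\pmod{\cN}.$$
Next, for $F_j=\bar z_2^2w^j$,
\begin{align*}
Y_\alpha\bar Y^\alpha F_j&=\bigl((j-1)(n-1)w+(3-j)\bar w\bigr)F_j,\\
Y_0F_j&=\bigl((1-j)w+\bar w\bigr)F_j,
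\end{align*}
and therefore
$$\bigl(Y_\alpha\bar Y^\alpha+(j-3)Y_0\bigr)F_j=(j-1)(n+2-j)F_{j+1}.$$
So $F_2,\dots,F_{n+1}$ lie in $\cV_0+\cN$. By irreducibility all $\bar z_\alpha\bar z_\beta w^{n+1}$ do, and by \eqref{eq:key} so does $w^{N+1}$. Now project onto the $\mathfrak{gl}_n$-invariants of weight $2N+2$. This preserves $\cV_0$, and maps $\cN$ onto the span of $\bar w^{N+1}$ and $|z|^2\bar w^N$.

\smallskip
\noindent\emph{Step 3: conclusion.}
By (b), $B(f_0)=0$. Steps 1 and 2 and \eqref{eq:BB0} then give
\begin{equation}\label{eq:lambda}
(1-\lambda)\,B_0(w^{N+1})=\lambda\,B_0(f_0).
\end{equation}
The definition of $B_0$ yields the following values.
$$\begin{array}{c|c|c}
f& N\,B_0(f)1& N\,B_0(f)z^1\\ \hline
w^{N+1}& -(N+1)\,w^N& -(N+1)\,z^1w^N\\
\bar w^{N+1}& (N^2-1)\,\bar w^N& -(N+1)\,z^1\bar w^N\\
|z|^2\bar w^N& N^2|z|^2\bar w^{N-1}-(N-2)\,\bar w^N& 2\,z^1\bar w^N
\end{array}$$
Substitute $\bar w=-w-|z|^2$. Record the coefficient of $z^1\bar z_1w^{N-1}$ in the middle column and that of $z^1w^N$ in the last one. Both monomials have degree $k$, so they are non-zero $k$-jets. The last two rows give multiples of $(N(N-1),-1)$, whereas the first gives $(0,-N-1)$. Hence \eqref{eq:lambda} forces $\lambda=1$.

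Now $\cV_0$ is stable under conjugation, so $B-B_0$ vanishes on $\bar w^{N+1}+\bar f_0$. It vanishes on $\bar f_0$ by \eqref{eq:BB0}. Therefore $B_0(\bar w^{N+1})=B(\bar w^{N+1})=0$, which contradicts the table.
\end{proof}

\section{The three-dimensional case}

It remains to prove Theorem~\ref{th:main}(iii). Let $n=1$. We use the following standard facts on the Cartan connection in its principal bundle form (see \cite[\S5]{He} and \cite{CG,CS}).

The pair $(M,L)$ naturally determines a principal bundle $\mathcal G\to M$, whose group $P\subset SU(2,1)$ is connected. The connection turns each element of $\mathfrak{sl}_3(\CM)$ into a complex vector field on $\mathcal G$. The algebra $\fp$ of upper triangular matrices gives the vertical fields, and brackets are preserved when one argument lies in $\fp$. In terms of elementary matrices, put
$$e_1=E_{12},\quad e_2=E_{23},\quad f_1=E_{21},\quad f_2=E_{32},\quad h_i=[e_i,f_i].$$
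A section of $L$ is a function $\ell$ on $\mathcal G$ with $e_i\ell=0$, $h_1\ell=\ell$ and $h_2\ell=0$. The fields $f_1,f_2$ project to generators of $H^{1,0},H^{0,1}$, and $f_2\ell=0$ is the equation $\bar\partial_b\ell=0$. Below, $e_3=[e_1,e_2]$ and $f_3=[f_2,f_1]$ always denote commutators of operators.

Because of curvature, $f_3$ need not commute with $f_1$ and $f_2$. We therefore consider the module $\tilde V=\CM\langle f_1,f_2\rangle\,v$, free of rank one over the free associative algebra. Let $\tilde V_{a,b}$ be its part of degree $a$ in $f_1$ and $b$ in $f_2$. Let $h_1$ and $h_2$ act on $\tilde V_{a,b}$ by $1-2a+b$ and $a-2b$. Define $e_1,e_2$ by $e_iv=0$ and $[e_i,f_j]=\delta_{ij}h_i$. Then
$$[e_1,f_3]=-f_2,\qquad [e_2,f_3]=f_1,\qquad [e_1,e_3]=[e_2,e_3]=0 .$$
The last two commutators vanish because they commute with $f_1,f_2$ and kill $v$. So $\tilde V$ is a $\fp$-module, and for each section $\ell$ the map $Fv\mapsto F\ell$ is $\fp$-equivariant.

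Imposing $[f_1,f_3]=[f_2,f_3]=0$ gives a quotient $\pi:\tilde V\to V$, which is the Verma module with the same highest weight as $\CM^3$. The map $\pi$ is bijective in total degree at most $2$, and $\dim V_{a,b}=\min(a,b)+1$.

\begin{lem}\label{lem:split}
The map $\pi$ has a $\fp$-equivariant section $s:V\to\tilde V$.
\end{lem}

\begin{proof}
Put $q(a,b)=a^2-ab+b^2-2a-b$. Its zeros with integers $a,b\geq0$ are
$$(0,0),\ (2,0),\ (0,1),\ (3,1),\ (2,3),\ (3,3).$$
Define $\Omega=f_1e_1+f_2e_2+f_3e_3+q(a,b)$ on $\tilde V_{a,b}$. On $V$ this is the Casimir operator, normalized to vanish on $v$. Hence $\pi\Omega=0$.

Suppose that $c_1\in\tilde V_{a-1,b}$, $c_2\in\tilde V_{a,b-1}$ and $c_3=e_1c_2-e_2c_1$ satisfy $e_ic_3=e_3c_i$ for $i=1,2$. The commutation rules give, for $i=1,2$,
\begin{equation}\label{eq:homotopy}
e_i\sum_{j=1}^3f_jc_j=\Bigl(h_i+\sum_{j=1}^3f_je_j\Bigr)c_i=\bigl(\Omega-q(a,b)\bigr)c_i .
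\end{equation}
This is a version of Kostant's formula for the algebraic Laplacian. Taking $c_j=e_jy$ with $y\in\tilde V_{a,b}$ shows that $\Omega$ commutes with $\fp$.

Let $U$ be the generalized kernel of $\Omega$ and $\Pi:\tilde V\to U$ the spectral projection. It is $\fp$-equivariant and $\pi\Pi=\pi$, so $\pi:U\to V$ is onto. Let $U'$ be the kernel of this last map. By applying $e_1,e_2$, any non-zero element of $U'_{a,b}$ can be carried to a non-zero element of $U'$ killed by both. On such an element $\Omega$ acts by $q$, so its degree is $(3,1)$, $(2,3)$ or $(3,3)$. Consequently, in the square $a,b\leq3$, the map $\pi:U_{a,b}\to V_{a,b}$ is bijective except possibly in the four degrees
\begin{equation}\label{eq:four}
(3,1),\ (3,2),\ (2,3),\ (3,3).
\end{equation}
In the other degrees of the square, we let $s$ be its inverse.

\smallskip

We next treat the degrees \eqref{eq:four}. For $1\leq a\leq b$, the map $e_1:V_{a,b}\to V_{a-1,b}$ is onto. Indeed, let $m_c=f_1^{a-c}f_3^cf_2^{b-c}v$ for $0\leq c\leq a$, and let $m'_c$ be the similar basis of $V_{a-1,b}$, with $m'_a=0$. Then $e_1m_c\in-c\,m'_{c-1}+\CM m'_c$. In the same way, $e_2:V_{a,b}\to V_{a,b-1}$ is onto for $1\leq b\leq a$. So in $V_{3,3}$ the kernels of $e_1$ and $e_2$ are lines, and that of $e_2^2$ is a plane.

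The $\mathfrak{sl}_2$ relations show that $f_1^2v$, $f_2^3f_1^2v$ and $x_0=f_1f_2^3f_1^2v$ are killed by $e_1$ and $e_2$ in $\tilde V$. Hence $x_0\in U$. Since $\pi x_0\neq0$, it spans both lines.

Choose $y_0\in\tilde V_{3,2}$ with $\pi y_0\neq0$ and $e_2\pi y_0=0$. On $\tilde V_{3,1}$, the operator $e_2f_2=1+f_2e_2$ has eigenvalues $1$ and $4$. So $y=y_0-f_2(e_2f_2)^{-1}e_2y_0$ is defined, with $e_2y=0$ and $\pi y=\pi y_0$. Let $x_1=\Pi f_2y$. Then $e_2x_1=-\Pi y$ and $e_2^2x_1=0$, so $\pi x_0$ and $\pi x_1$ span the plane.

Choose any linear section $s:V_{3,3}\to U_{3,3}$ with $s(\pi x_0)=x_0$ and $s(\pi x_1)=x_1$. By the description of the three kernels, the formulas
$$s(e_1m)=e_1s(m),\qquad s(e_2m)=e_2s(m),\qquad s(e_2^2m)=e_2^2s(m),$$
for $m\in V_{3,3}$, define sections in the other three degrees of \eqref{eq:four}. Now $e_is=se_i$ holds on the whole square. This is by construction when the target degree is in \eqref{eq:four}, and by injectivity of $\pi$ on $U$ in the target degree otherwise.

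\smallskip

Outside the square, $q(a,b)\neq0$, and we proceed by induction on $a+b$. For $m\in V_{a,b}$, the elements $c_j=s(e_jm)$ of $U$ satisfy the hypotheses of \eqref{eq:homotopy}. The operator $\Omega-q(a,b)$ is invertible on $U$, and we set
$$s(m)=\bigl(\Omega-q(a,b)\bigr)^{-1}\,\Pi\sum_jf_jc_j .$$
Then $e_is(m)=c_i$ by \eqref{eq:homotopy}, and $\pi s(m)=-q(a,b)^{-1}\sum_jf_je_jm=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
For $m\in V$, write $s(m)=Fv$ and put $\ell_m=F\ell$. Fix a point of $\mathcal G$ above $x$. The fields $f_1,f_2,f_3$ project to a basis of $T_xM\otimes\CM$, so the values of the functions $f_1^af_2^bf_3^c\,\ell$ at this point are coordinates on $J_x^\infty L$.

A word of length $d$ in $f_1,f_2$ acts on $\ell$ as the combination of these monomials given by its class in $V$, plus a combination, with smooth coefficients, of monomials with $a+b+2c<d$. This follows by induction on $d$: each $[f_i,f_3]$ is a combination of $f_1,f_2,f_3$ and of vertical fields, and $\fp$ does not increase length. Hence evaluation of the $\ell_m$ defines a triangular isomorphism $J^\infty_xL\to V^*$.

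Let $V'$ be the kernel of $V\to\CM^3$, and let $\cL_x\subset J_x^\infty L$ be defined by $\ell_m=0$ for all $m\in V'$. The space $V'$ is a union of finite-dimensional $\fp$-modules. By Lemma~\ref{lem:split}, the corresponding functions $\ell_m$ satisfy finite systems of homogeneous linear differential equations along the connected fibre of $\mathcal G$. So $\cL_x$ does not depend on the point chosen above $x$.

Since $f_2v\in V'$, and $v,f_1v,f_3v$ give a basis of $V/V'$, the $1$-jet map is an isomorphism $\cL_x\to\TM_x$. Its inverse is the required map. Its truncations are natural, since they are obtained by inverting finite unipotent triangular systems.

\smallskip

Finally, we show that any two natural lifts of order $2$ coincide when $n=1$, so that the $2$-jet of our map is $r_2$. By \cite{CM}, $M$ is formally equivalent at $x$ to $\{\rho_0+f=0\}$, where $f=c\,z^4\bar z^2+\bar c\,z^2\bar z^4$ modulo terms of weight at least $7$. The difference of two lifts is an element of $\Hom(\AM,\fn^2/\fn^3)$. It depends smoothly on a finite jet of $f$, and it vanishes for $f=0$ by Lemma~\ref{lem:B}.

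A dilation of ratio $\tau$ multiplies the weight $j$ part of $f$ by $\tau^{j-2}$. It multiplies the component of the difference which raises weights by $j$ by $\tau^j$, and here $j\leq4$. Letting $\tau\to0$, we see that only the component $1\mapsto w^2$ can be non-zero, and that it is a real linear function of $c$. The rotation $z\mapsto iz$ fixes this component and changes $c$ into $-c$, so it vanishes.
\end{proof}

\end{document}
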